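\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Unbounded Multiplicity at Saddle Levels in the\\ Prescribed Gauss Curvature Problem on Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a smooth function on a closed Riemannian surface, with a nondegenerate saddle point $p$ at which $f(p)=0$. We study the conformal metrics with Gauss curvature $f+\lambda$ for small $\lambda>0$. On the sphere, assuming only that $\Delta f(p)<0$, we prove that there are at least $c\log(1/\lambda)$ such metrics, and that their total absolute curvatures reach the order $\log(1/\lambda)$. If the positive eigenvalue of the Hessian at $p$ is small compared with the negative one, there are at least $\lambda^{-c}$ of them. In particular, the number of solutions of Nirenberg's problem is unbounded already among quadratic polynomials. On every surface of positive genus the same conclusions hold for a nonempty open set of functions. They also hold if the volume is prescribed instead of $\lambda$.
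\end{abstract}

\section{Introduction}

Throughout, $(M,\bar g)$ is a closed, connected, oriented surface with a smooth Riemannian metric. A conformal metric $g=\e^{2u}\bar g$ has Gauss curvature $K$ if and only if
\begin{equation}\label{PCP}
-\Delta_{\bar g}u+K_{\bar g}=K\e^{2u}\qquad\text{in }M.
\end{equation}
The problem of Nirenberg and of Kazdan and Warner \cite{KW} is to decide for which $K$ this equation can be solved, and to describe the set of its solutions. We are concerned with functions $K$ which change sign. For these, the Gauss--Bonnet Theorem gives no control of the total absolute curvature $\int_M|K|\,d\mu_g$.

On the sphere, Chang and Yang \cite{CY} found existence criteria in terms of the critical points of $K$ with $\Delta K<0$; see also Struwe \cite{Str05}. A priori bounds are due to Chang, Gursky and Yang \cite{CGY} for positive $K$, and to Chen and Li \cite{CL} for sign-changing $K$. The latter require that $\nabla K\ne0$ on $\{K=0\}$, and so do the estimates of De Marchis, L\'opez-Soriano and Ruiz \cite{DLR} on general surfaces. In a family
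\[f_\lambda:=f+\lambda,\qquad\lambda\in\R,\]
this requirement fails at every critical value of $f$. To understand the solutions along such a family, even for generic $f$, one has to know what happens at these values.

So far, attention has focused on the maximum. If $\chi(M)<0$ and $f$ is nonconstant with $\max f=0$, Ding and Liu \cite{DL} found two solutions for small $\lambda>0$. Borer, Galimberti and Struwe \cite{BGS} studied the blow-up of the second one as $\lambda\downarrow0$. Del Pino and Rom\'an \cite{dPR} constructed solutions which form one round sphere at each point of any given set of nondegenerate maxima. This gives a fixed finite number of families, all with bounded total absolute curvature. Borer, Elbau and Weth \cite{BEW} prescribed the volume $A$ instead of $\lambda$. By a flow method they obtained, for $\chi(M)<0$ and all $f$ and $A$, a metric of volume $A$ and curvature $f_\lambda$ for some $\lambda$. They asked how large $\lambda$ can be in terms of $A$ and $f$.

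In this paper we show that saddle points behave quite differently. As the zero set of $f_\lambda$ approaches a nondegenerate saddle with $\Delta f<0$, the number of solutions tends to infinity, in an open set of cases at least at a polynomial rate, and their total absolute curvature is unbounded. On the sphere this needs no further assumption. In positive genus we assume the existence of a supersolution, which is an open condition on $f$. Thus the phenomenon cannot be removed by perturbing the family, and it occurs for real analytic Morse functions.

Blow-up with unbounded mass is known in other settings: along a curve for Liouville's equation in doubly connected domains \cite{KPV}, along the boundary when the geodesic curvature is prescribed as well \cite{LMR}, and for special scalar curvature functions on higher-dimensional spheres \cite{ChenLin,WY}. To our knowledge, the mechanism found here has not been observed before.

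The main idea is as follows. Near a saddle, \eqref{PCP} becomes an almost autonomous equation on a cylinder of length about $\frac12\log(1/\lambda)$. Its coefficient changes sign, and it has negative mean if $\Delta f<0$. The limit equation then has solutions which tend to $-\infty$ at both ends of the cylinder, and we call them pulses. We close one end of the cylinder by a round sphere and place $k$ pulses along it. The positions of the pulses are determined by the tensions in the necks between them. If the two sectors where $f>0$ are thin, each pulse can be put into either of them, which gives $2^k$ solutions.

We do not know whether pulses are unique or nondegenerate, so we avoid inverting a linearised operator around them. We solve a truncated problem by Schauder's theorem and then show that no truncation is active. This is in the spirit of the penalisation method of del Pino and Felmer \cite{dPF}. Balancing by a Pohozaev invariant goes back to Schoen \cite{Sch}, and the coding of multibump solutions is familiar from S\'er\'e \cite{Se}. A sphere attached to one long neck is the building block of \cite{dPR}.

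The paper is organised as follows. In Section~\ref{sec2} we introduce admissible saddle points and collect their properties. The main results are stated in Section~\ref{sec3}. Section~\ref{sec4} treats the limit problem on the cylinder, and Section~\ref{sec5} contains the proofs of the main results. The spherical cap is constructed in the appendix.

We write $a^\pm=\max\{\pm a,0\}$. Solutions of equations with discontinuous coefficients are understood in $W^{2,q}_{loc}$ for all $q<\infty$.

\section{Admissible Saddle Points and Some of their Properties}\label{sec2}

We first recall two classical tools.

\begin{lemma}[Ahlfors \cite{Ah}]\label{Ahl}
If $\Delta w\ge c\,\e^{2w}$, $c>0$, on a Euclidean disc of radius $\rho$, then $\e^{2w}\le4/(c\rho^2)$ at its centre.
\end{lemma}

\begin{lemma}[Brezis--Merle {\cite[Theorems 1 and 3]{BM}}]\label{BM}
Let $B\subset\R^2$ be a disc.
\begin{enumerate}
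\item[(i)] If $-\Delta v=F$ in $B$ and $v=0$ on $\partial B$, then $\int_B\exp(2\pi|v|/\|F\|_{L^1})\le C(B)$.
\item[(ii)] Let $-\Delta v_n=V_n\e^{v_n}$ in $B$, with $0\le V_n\le C$ and $\int_B\e^{v_n}\le C$. Suppose that the maxima of $v_n$ on some compact subset tend to $\infty$. Then, along a subsequence, $v_n\to-\infty$ locally uniformly off a finite set, and $\liminf\int_BV_n\e^{v_n}\ge4\pi$.
\end{enumerate}
\end{lemma}

Let $p$ be a nondegenerate saddle point of $f\in C^\infty(M)$, and let $d_p=\dist_{\bar g}(\cdot,p)$.

\begin{definition}
We call $p$ \emph{admissible} if there are $c_*>0$ and a smooth conformal metric $g_*$ on $M\setminus\{p\}$ with
\begin{equation}\label{adm}
g_*\ge c_*d_p^{-4}\bar g\qquad\text{and}\qquad K_{g_*}\ge f-f(p)+c_*d_p^2 .
\end{equation}
\end{definition}

Unless stated otherwise we normalise $f(p)=0$. There is a conformal coordinate $z=x+iy=\e^{t+i\theta}$ centred at $p$ such that, with $r=|z|$,
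\[f=\varkappa x^2-y^2+O(r^3)=r^2P(\theta)+O(r^3),\qquad P(\theta):=\varkappa\cos^2\theta-\sin^2\theta .\]
Here $\varkappa>0$ is the ratio of the moduli of the positive and the negative eigenvalue of the Hessian. We write $\av{\cdot}$ for the mean over $\theta$ and put $\eta:=-\av P=(1-\varkappa)/2$. So $\Delta_{\bar g}f(p)<0$ means that $\eta>0$. We let $\psi_0(\theta)$ be the periodic solution of
\[-\psi_0''=P+\eta,\qquad\av{\psi_0}=0.\]
Near $p$ we write a conformal metric as
\[g=\e^{2w}|z|^{-4}|dz|^2,\qquad\text{and we put}\quad W:=\av w,\quad\tilde w:=w-W.\]
With $\Delta=\partial_t^2+\partial_\theta^2$ we have $K_g\,d\mu_g=-\Delta w\,dt\,d\theta$, and the equation $K_g=f_\lambda$ reads
\begin{equation}\label{cyl}
-\Delta w=P_\lambda\e^{2w},\qquad P_\lambda:=r^{-2}f_\lambda=P+O(\e^t)+\lambda\e^{-2t}.
\end{equation}

\begin{proposition}\label{prop}
Let $p$ be a nondegenerate saddle point of $f$.
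\begin{enumerate}
\item If $p$ is admissible, then $\Delta_{\bar g}f(p)<0$.
\item If $M=S^2$ and $\Delta_{\bar g}f(p)<0$, then $p$ is admissible.
\item If $M$ is arbitrary and $\Delta_{\bar g}f(p)<0$, then $p$ is admissible for $f-\phi$, for some smooth $\phi\ge0$ which vanishes near $p$.
\item Having an admissible saddle point is a $C^2$-open condition on $f$.
\item If $p$ is admissible and $\sigma>0$, then $g_*$ can be chosen with $c\le\e^{2w_*}\le\sigma$ near $p$, for some $c>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. For a cut-off function $\phi(t)$, integration by parts gives
\[\int\phi^2r^{-2}K_{g_*}\,dt\,d\theta=\int\e^{-2w_*}\bigl(2\phi\phi'\partial_tw_*-2\phi^2|\nabla w_*|^2\bigr)\le\frac12\int\e^{-2w_*}\phi'^2\le C\int\phi'^2 .\]
Slowly varying $\phi$ supported near $t=-\infty$ show that $\av P<0$.

2. We take $z$ to be a stereographic coordinate, so that $g_0=|z|^{-4}|dz|^2$ is the Euclidean metric on $S^2\setminus\{p\}$. Choose a smooth function $F$ on $S^2\setminus\{p\}$ with $F\ge f+cd_p^2$ and $F=r^2(P+\eta)$ near $p$. The integral of $F\,d\mu_{g_0}$ over $\{r>\rho\}$ does not depend on $\rho$ for small $\rho$. We can make it zero, since $F$ may be raised on any compact set and lowered by $\eta r^2/4$ on an annulus of arbitrarily large modulus. Then $-\Delta_{g_0}\psi=F$ has a bounded solution: a cut-off of $\psi_0$, plus the logarithmic potential of a compactly supported function with integral zero. The metric $g_*=\tau\e^{2\tau\psi}g_0$ has curvature $\e^{-2\tau\psi}F$. As $|F|\le Cd_p^2$, it satisfies \eqref{adm} for small $\tau>0$.

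3. Put $g_*=\tau\e^{2\tau\psi_0}|z|^{-4}|dz|^2$ near $p$ and extend it arbitrarily. For small $\tau$, \eqref{adm} holds near $p$. Elsewhere it holds after subtracting a suitable $\phi$ from $f$.

4. A function $\hat f$ close to $f$ in $C^2$ has a saddle $\hat p$ close to $p$. Near $p$, translate $g_*$ and $f$ in the coordinate $z$ so that $p$ moves to $\hat p$. By Taylor's formula, the translate of $f$ differs from $\hat f-\hat f(\hat p)$ by a small multiple of $d_{\hat p}^2$. It remains to interpolate between the conformal factors of $g_*$ and of its translate on a fixed annulus.

5. The function $V=\e^{-2w_*}$ is bounded, and $r^{-2}K_{g_*}=\frac12\Delta V-|\nabla V|^2/(2V)$. We replace $V$ by $V+\phi(t)^2$, where $\phi$ passes slowly from $0$ to $\sigma^{-1/2}$ as $t$ decreases. By the Cauchy--Schwarz inequality, $r^{-2}K_{g_*}$ drops by at most $\phi'^2+|\phi\phi''|$, which is as small as we like.
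\end{proof}

\section{Main Results}\label{sec3}

Our first main result is the following.

\begin{theorem}\label{main}
Let $p$ be an admissible saddle point of $f\in C^\infty(M)$ with $f(p)=0$, and let $\eps\in(0,1)$. There are $c,C>0$ with the following property. For every $\lambda\in(0,1)$ and every integer $k$ with $1\le k\le c\log(1/\lambda)$, there is a smooth conformal metric $g$ on $M$ with
\begin{equation}\label{concl}
K_g=f+\lambda,\qquad\frac kC\le\int_M|K_g|\,d\mu_g\le Ck,\qquad|\lambda\vol_g-4\pi|<\eps .
\end{equation}
Moreover, there is an absolute constant $\varkappa_0>0$ such that, if $\varkappa\le\varkappa_0$, there are $2^k$ such metrics for each $k$. For fixed $\lambda$, all these metrics are distinct.
\end{theorem}

Let $N(K)$ denote the number of solutions of \eqref{PCP}. Proposition~\ref{prop} gives two immediate consequences.

\begin{corollary}\label{nir}
Let $f\in C^\infty(S^2)$ have a nondegenerate saddle point $p$ with $f(p)=0$ and $\Delta f(p)<0$. Then there is $c>0$ such that, for all small $\lambda>0$,
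\[N(f+\lambda)\ge c\log(1/\lambda),\qquad\text{and}\qquad N(f+\lambda)\ge\lambda^{-c}\quad\text{if }\varkappa\le\varkappa_0 .\]
This applies in particular to $f=\varkappa x_1^2-x_2^2$ on the unit sphere in $\R^3$, for $0<\varkappa<1$.
\end{corollary}

\begin{corollary}
On every surface $(M,\bar g)$ there is a nonempty $C^2$-open set of functions $f\in C^\infty(M)$ with the following property. For some $\lambda_0\in\R$ and $c>0$, we have $N(f+\lambda)\ge(\lambda-\lambda_0)^{-c}$ for all $\lambda>\lambda_0$ close to $\lambda_0$.
\end{corollary}

Corollary~\ref{nir} assumes nothing about $f$ away from $p$. So it is also an existence result for Nirenberg's problem which needs neither symmetry nor an index count.

The next theorem concerns the problem with prescribed volume. Here we do not normalise $f(p)$.

\begin{theorem}\label{volume}
Let $p$ be an admissible saddle point of $f$, and let $\eps\in(0,1)$. There is $c>0$ such that, for every large $A$, there are at least $c\log A$ conformal metrics $g$ with
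\[\vol_g=A\qquad\text{and}\qquad K_g=f+\lambda_g\quad\text{for a constant $\lambda_g$ with}\quad\Bigl|\lambda_g+f(p)-\frac{4\pi}A\Bigr|<\frac\eps A .\]
If $\varkappa\le\varkappa_0$, there are at least $A^c$ such metrics.
\end{theorem}

For $\chi(M)<0$ these metrics are stationary points of the flow in \cite{BEW}. If $\max f=0$, their constants $\lambda_g$ tend to $-f(p)>0$ as $A\to\infty$.

Our construction also yields a single function with an unbounded set of solutions.

\begin{theorem}\label{fixed}
There is $K\in C^\infty(S^2)$ which is the Gauss curvature of conformal metrics $g_n$ with $\int_{S^2}|K|\,d\mu_{g_n}\to\infty$.
\end{theorem}

\begin{remark}\label{rem}
(i) Admissibility is close to being necessary for the solutions we construct. For suitable $k$ of order $\log(1/\lambda)$, they subconverge as $\lambda\downarrow0$ to a complete metric on $M\setminus\{p\}$ which has curvature $f$ and is comparable to $d_p^{-4}\bar g$. This metric satisfies \eqref{adm} without the term $c_*d_p^2$. See Section~\ref{final}.

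(ii) We prove lower bounds only. We do not claim that the rates are optimal, and we do not treat $\lambda\le0$ or $\Delta_{\bar g}f(p)\ge0$.
\end{remark}

\section{The Limit Problem on the Cylinder}\label{sec4}

In this section $0<\varkappa<1$, and constants may depend on $\varkappa$. We first show that solutions decay if the positive part of the nonlinearity is cut off at a suitable height.

\begin{lemma}\label{decay}
There are $\sigma>0$ and $\eps_0\in(0,\frac18)$ with the following property. If $w\le b$ and
\begin{equation}\label{sub}
-\Delta w\le(P^++\eps_0)\min\{\e^{2w},\sigma\}-(P^--\eps_0)^+\e^{2w}
\end{equation}
on $[t_0-L,t_0+L]\times S^1$, then $\e^{w(t_0,\cdot)}\le C(b)/L$. There is $\varkappa_0\in(0,\frac1{400})$ such that we may take $\sigma=400$ if $\varkappa\le\varkappa_0$.
\end{lemma}

\begin{proof}
Since $\av P<0$, there are $\alpha_1>\alpha_2>1$ with $3c_1:=\av{P^-}/\alpha_2-\alpha_1\av{P^+}>0$. Let $\psi$ be the periodic solution of
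\[-\psi''=\alpha_1P^+-P^-/\alpha_2+3c_1,\qquad\av\psi=0 .\]
Choose $\tau>0$ with $\e^{2\tau\|\psi\|_\infty}\le\alpha_2$, and then $\sigma\le\tau(\alpha_1-\alpha_2)$ and $\eps_0\le c_1/(\alpha_1+1)$. For small $\varkappa$ we take $\alpha_2=2$ and $\alpha_1=\av{P^-}/(4\av{P^+})$. As $\varkappa\to0$, $\psi$ then stays bounded and $\alpha_1\to\infty$, so $\sigma=400$ is allowed.

Put $\rho(s)=\tau\e^{2s}/(\tau+\e^{2s})$ and $\phi_s=s+\rho(s)\psi$. Then
\[\min\{\e^{2\phi_s},\sigma\}\le\alpha_1\rho,\qquad\e^{2\phi_s}\ge\rho/\alpha_2,\qquad0<\rho'\le2\rho,\qquad|\rho''|\le4\rho .\]
For the first inequality, distinguish whether or not $\e^{2s}\le\tau(\alpha_1/\alpha_2-1)$. Hence the right-hand side of \eqref{sub}, evaluated at $\phi_s$, is at most $-\partial_\theta^2\phi_s-2c_1\rho(s)$.

Let $s_0(t)=\log\frac{\Lambda L}{L^2-(t-t_0)^2}$, and let $I$ be the interval on which $s_0<b+\alpha_2$. If $I$ is empty, then $L\le\Lambda\e^{-b}$ and there is nothing to prove. We have $0\le s_0'',\,s_0'^2\le4\e^{2s_0}/\Lambda^2$, and $\e^{2s_0}\le C(b)\rho(s_0)$ on $I$. So, for large $\Lambda=\Lambda(b)$ and all $n\ge0$, the function $\phi_{s_0(t)+n}$ satisfies $|\partial_t^2\phi|\le c_1\rho$. It is thus a strict supersolution on $I\times S^1$, and it exceeds $b$ on the boundary. It lies above $w$ for large $n$, and it cannot touch $w$ from above. Letting $n$ decrease to $0$, we get $\e^{w(t_0,\cdot)}\le\alpha_2\Lambda/L$.
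\end{proof}

We fix $\sigma$, with $\sigma=400$ if $\varkappa\le\varkappa_0$. We let $J=S^1$. If $\varkappa\le\varkappa_0$, we also allow $J$ to be one of the half circles $\{\pm\cos\theta\ge0\}$. For $R\ge3$ and $m\ge1$ we put $Q=[-R,R]\times J$ and consider
\begin{equation}\label{limit}
-\Delta w=P^+\Psi-P^-\e^{2w}\quad\text{on }\R\times S^1,\qquad
\Psi=\begin{cases}m\e^{2w}&\text{on }Q,\\ \min\{\e^{2w},\sigma\}&\text{elsewhere.}\end{cases}
\end{equation}
A \emph{pulse} is a solution of \eqref{limit} such that $w+\log(\sqrt\eta|t|)\to0$ uniformly and $W'\to0$ as $|t|\to\infty$.

\begin{lemma}\label{sym}
Let $w$ be a pulse.
\begin{enumerate}
\item[(i)] We have $\e^{2w}<\sigma$ on the closure of $\R\times(S^1\setminus J)$. If $m=1$, then $\e^{2w}>\sigma$ somewhere in $Q\cap\{P>0\}$.
\item[(ii)] There is $t_0\in(-R,R)$ such that $w$ is even in $t-t_0$ and $w_t<0$ for $t>t_0$.
\item[(iii)] For $|t-t_0|<R$ we have $-\Delta w=K\e^{2w}$, where $K:=P+(m-1)1_JP^+$.
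\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $J$ be a half circle. As $P\le-\frac14$ for $|\theta\mp\frac\pi2|\le\frac\pi4$, Lemma~\ref{Ahl} gives $\e^{2w}\le256/\pi^2$ for $\theta=\pm\frac\pi2$. On the strip $\R\times(S^1\setminus J)$, which has width $\pi$, we have $-\Delta w\le\varkappa\sigma\le1$. So there $\e^{2w}\le256\pi^{-2}\e^{\pi^2/4}<400$. If the second claim failed, \eqref{sub} would hold on the whole cylinder, contrary to Lemma~\ref{decay}.

(ii) We use moving planes \cite{GNN}. For $t>\tau\ge0$ put $\omega_\tau=w(2\tau-t,\theta)-w(t,\theta)$. The nonlinearity is nonincreasing in $|t|$, so $-\Delta\omega_\tau\ge c_\tau\omega_\tau$ with a bounded difference quotient $c_\tau$. Also, $\omega_\tau\to0$ as $t\to\infty$.

Where $\omega_\tau<0$, both values of $w$ equal $-\log(\sqrt\eta t)+o(1)$ as $t\to\infty$, uniformly in $\tau$, because $|2\tau-t|\le t$. At such points $c_\tau=(2P+o(1))/(\eta t^2)$. Let $\varphi>0$ be smooth, with $\varphi=1+2\psi_0/(\eta t^2)$ for large $t$. At the same points $-\Delta\varphi-c_\tau\varphi=(2+o(1))/t^2$. Hence there is $t_1$ such that no $\omega_\tau/\varphi$ has a negative minimum in $\{t\ge t_1\}$. In particular, $\omega_\tau\ge0$ for $\tau\ge t_1$.

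Let $\tau_0\ge0$ be minimal such that $\omega_\tau\ge0$ for all $\tau\ge\tau_0$. If $\tau_0>0$, negative minima of $\omega_\tau/\varphi$ with $\tau\uparrow\tau_0$ accumulate at a point where $\omega_{\tau_0}$ and its gradient vanish. By the strong maximum principle and Hopf's lemma, $\omega_{\tau_0}\equiv0$. If $\tau_0=0$, we repeat the argument from the left. In all cases $w$ is even about some $t_0$, and Hopf's lemma gives $w_t\ne0$ for $t\ne t_0$.

Suppose that $t_0\ne0$, say $t_0>0$. Comparing \eqref{limit} at points of $Q\cap\{P>0\}$ with their mirror images outside $Q$, we find that $m=1$ and that $\e^{2w}\le\sigma$ at these points. By (i), this forces $t_0<R$. By monotonicity, the cut-off in \eqref{limit} is then nowhere active on $\{P>0\}$, so $-\Delta w=P\e^{2w}$ everywhere. This proves (ii), and also (iii) if $t_0\ne0$. If $t_0=0$, (iii) follows from (i).
\end{proof}

\begin{proposition}\label{apriori}
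There are $R\ge3$ and $a_*>\sigma$ such that every pulse has the following properties.
\begin{enumerate}
\item[(i)] If $m=1$, then $\e^{2w}<\sigma$ on at least one of the circles $\{t=\pm R\}$.
\item[(ii)] $m\max_Q\e^{2w}<a_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
We translate $t$ so that $t_0=0$, and we put $Y=\e^w$.

\textbf{Step 1:} On $\{0<t<R\}$, the function $-w_t$ is a positive solution of the linearised equation. Hence
\begin{equation}\label{stable}
2\int KY^2\zeta^2\le\int|\nabla\zeta|^2
\end{equation}
for Lipschitz functions $\zeta$ supported there. Following \cite{DL}, we take $\zeta=Y\phi(t)$ and test the equation with $Y^2\phi^2$. This gives $3\int\phi^2|\nabla Y|^2\le\int(Y^2\phi'^2-2\phi\phi'YY_t)$, and so
\begin{equation}\label{cacc}
\int\phi^2|\nabla Y|^2\le\int Y^2\phi'^2 .
\end{equation}
The zeros of $P$ are simple, so Lemma~\ref{Ahl} gives $|P|^3Y^2\le C$ on $\{P<0\}$. Together with \eqref{stable} for $\zeta=P^+\phi$, this bounds $|P|^3Y^2$ in $L^1_{loc}(\{0<t<3\})$. Since $|P|^{-3/4}$ is integrable, $Y^{2/5}$ is bounded in the same space. For a fixed cut-off function $\phi$, Sobolev's inequality, \eqref{cacc} and H\"older's inequality yield
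\[\|\phi^9Y\|_{L^4}^2\le C\int\phi^{16}Y^2\le C\|\phi^9Y\|_{L^4}^{16/9}\Bigl(\int_{\{\phi>0\}}Y^{2/5}\Bigr)^{5/9}.\]
By monotonicity we conclude that
\begin{equation}\label{L4}
\av{Y^4}(t)\le C\qquad\text{for }t\ge\tfrac12,
\end{equation}
with $C$ independent of $R$ and $m$.

\textbf{Step 2:} Consider pulses with $m=1$ and $R\to\infty$. By \eqref{cacc} and \eqref{L4}, the integral of $|\nabla Y|^2$ over $\{R/3<t<2R/3\}$ is $O(1/R)$. So $Y(R/2+\cdot,\cdot)$ subconverges in $H^1([-1,1]\times S^1)$ to a constant. This constant is zero, because $\Delta Y\ge P^-Y^3$ on $\{P<0\}$. By monotonicity, $\av{Y^4}\to0$ uniformly for $t\ge R/2+1$. Since $-\Delta w\le Y^2$, the mean value inequality gives $w\to-\infty$ uniformly for $|t|\ge R$. One of the two circles in (i) lies in this set. So (i) holds for large $R$, which we now fix.

\textbf{Step 3:} For $|t|\ge2R$ the inequality \eqref{sub} holds. By \eqref{L4} and the mean value inequality, $w\le C$ for $|t|\ge2R+1$. Lemma~\ref{decay} then gives
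\begin{equation}\label{tail}
Y\le C/|t|\qquad\text{for }|t|\ge2R+2 .
\end{equation}
Since $W''\le\av{P^-Y^2}$ and $W'\to0$, we get $\av{|w_t|}=-W'\le C$ for $t\ge\frac12$.

By \eqref{stable} and \eqref{L4}, $\int|\Delta w|\zeta^2\le C\|\zeta\|_{H^1}^2$ for $\zeta$ supported in $\{\frac12<t<3\}$. So $\Delta w$ is bounded in $L^1$ and in $H^{-1}$ on $[\frac34,\frac52]\times S^1$. On this set, $w$ is the sum of a function bounded in $H^1_0$ and a harmonic function $h$ with $h_t$ bounded in $L^1$. As $h_{\theta\theta}=-h_{tt}$, the gradient of $h$ is bounded in the interior. Hence there is $t_1\in[1,2]$ with
\begin{equation}\label{slice}
\av{|\nabla w|^2+|K|Y^2}(\pm t_1)\le C .
\end{equation}
We put $W_1=W(t_1)$.

\textbf{Step 4:} We use an identity of Kazdan--Warner type. The vector field
\[Z=\sinh2t\cos2\theta\,\partial_t+\cosh2t\sin2\theta\,\partial_\theta\]
is conformal, and $q=\frac12\dv Z$ is harmonic. Therefore
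\[\dv\Bigl(Z(w)\nabla w-\tfrac12|\nabla w|^2Z+\tfrac12KY^2Z+q\nabla w-(w-W_1)\nabla q\Bigr)=\tfrac12Z(K)Y^2 .\]
Write $K=\hat mP$ with $\hat m(\theta)\in\{1,m\}$. Then $Z(K)=-\hat m(1+\varkappa)\cosh2t\sin^22\theta$, and \eqref{slice} gives
\begin{equation}\label{KWid}
\int_{\{|t|<t_1\}}\hat m\,Y^2\sin^22\theta\le C .
\end{equation}
Together with Lemma~\ref{Ahl}, this bounds the integral of $P^-Y^2$ over $\{|t|<t_1\}$. By \eqref{slice}, $\Delta w$ and hence $w-W_1$ are bounded in $L^1(\{|t|<t_1\})$. Jensen's inequality now gives $m\e^{2W_1}\le C$.

At the zeros of $P$ we have $\sin2\theta\ne0$. So, by \eqref{KWid} and Lemma~\ref{Ahl}, the $L^1$-norm of $\Delta w$ is uniformly small on small discs centred in $\{t=0,\ P\le0\}$. By Lemma~\ref{BM}(i), $\e^{2(w-W_1)}$ is bounded in $L^2$ near this set, and then so is $\Delta w$. Consequently
\begin{equation}\label{nearneg}
w\le W_1+C\qquad\text{on a fixed neighbourhood of }\{t=0,\ P\le0\}.
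\end{equation}

Suppose that $m\max_Q\e^{2w}\to\infty$ along a sequence of pulses. The maximum points lie on $\{t=0\}$, and by \eqref{nearneg} they subconverge to a point of $J\cap\{P>0\}$. We apply Lemma~\ref{BM}(ii) to $2w+\log m$ near this point. It gives $W_1\to-\infty$ and $\liminf\int P^+\Psi\ge2\pi$. By \eqref{nearneg}, monotonicity and \eqref{tail}, we then have $\int_{\R\times S^1}P^-Y^2\to0$. But these two integrals are equal, since $W'\to0$ at both ends. This contradiction proves (ii).
\end{proof}

\section{Proof of the Main Results}\label{sec5}

\subsection{The Modified Problem}
Let $\sigma,\eps_0,R,a_*$ be as in Section~\ref{sec4}. The substitution $(z,f,\lambda,g)\mapsto(z/\rho,f/\rho^2,\lambda/\rho^2,\rho^2g)$ translates $t$ and changes only the constants in our statements. By Proposition~\ref{prop}, we may thus assume that $z$ is defined for $r\le2$ and that
\[|r^{-2}f-P|\le\tfrac12\eps_0r\qquad\text{and}\qquad c\le\e^{2w_*}\le\sigma\qquad\text{for }r\le1 .\]
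We put $T=\log(2/\sqrt\lambda)$. Then
\begin{equation}\label{Pl}
|P_\lambda-P|\le\tfrac12\eps_0\e^t+4\e^{-2(t+T)}\qquad\text{for }-T\le t\le0 .
\end{equation}
In the variable $X=z/\sqrt\lambda$, the region $t\le-T$ is the disc $D=\{|X|\le\frac12\}$. We write $\lambda g=\e^{2v}|dX|^2$, so that $w=v+2\log|X|$. On $D$ the equation to be solved is $-\Delta_Xv=V_\lambda\e^{2v}$, where $V_\lambda=f_\lambda/\lambda$. As $\lambda\to0$, $V_\lambda$ tends in $C^1(D)$ to
\[V_0=1+\varkappa X_1^2-X_2^2>0 .\]

Three more constants $\eps_1\in(0,1)$, $S>0$ and $\ell\gg1$ will be fixed, in this order. We assume that
\begin{equation}\label{Tk}
k\ge1,\qquad T\ge(k+1)\ell^2,
\end{equation}
and we choose arbitrary sets $J_1,\dots,J_k$ of the kind allowed in Section~\ref{sec4}. The letters $c,C$ denote positive constants independent of $S,\ell,k,\lambda$ and of the solution under consideration. Until $\eps_1$ is fixed, they are independent of $\eps_1$ as well. The symbol $o(\cdot)$ refers to $\ell\to\infty$ and is uniform in $k$, $\lambda$ and the solution.

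The modified problem depends on the parameters
\begin{gather*}
h\in C^1(D),\quad\|h\|_{C^1}\le1/\ell;\qquad\zeta\in\R^2,\quad|\zeta|\le\tfrac14;\qquad a_0\in[-S,S];\\
a_1,\dots,a_k\in[\sigma,a_*];\qquad\vartheta=(\vartheta_0,\dots,\vartheta_k),\quad\vartheta_j\ge0,\quad\textstyle\sum_j\vartheta_j=1 .
\end{gather*}
We define points $-T=\xi_0<\xi_1<\dots<\xi_{k+1}=0$ by
\[\ell_j:=\xi_{j+1}-\xi_j=\ell+\bigl(T-(k+1)\ell\bigr)\vartheta_j ,\]
and for $1\le j\le k$ we put
\[Q_j=[\xi_j-R,\xi_j+R]\times J_j,\qquad m_j=a_j/\max_{Q_j}\e^{2w}.\]
Let $U,\beta,\gamma$ be given by Lemma~\ref{cap} in the appendix, for $V=V_\lambda\e^{2h}$, the point $\zeta$, and $\delta=\e^{a_0}/\ell_0$. In particular,
\begin{equation}\label{gam}
\gamma=o(1/\ell_0).
\end{equation}
For $-T<t<-\ell/2$ we set
\[\Psi=\begin{cases}\min\{\e^{2w},\ell^{-3/2}\}&\text{if }t<-T+\ell/2,\\
\max\{m_j\e^{2w},\eps_1a_j\}&\text{on }Q_j,\\
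\min\{\e^{2w},\sigma\}&\text{elsewhere.}\end{cases}\]
With $M_\ell=M\setminus\{r<\e^{-\ell/2}\}$, the modified equation for $g=\e^{2u}\bar g$ is
\begin{equation}\label{mod}
K_g\,d\mu_g+f_\lambda^-\,d\mu_g=d\nu:=\begin{cases}-\Delta_XU\,dX&\text{on }D,\\
P_\lambda^+\Psi\,dt\,d\theta&\text{for }-T<t<-\ell/2,\\
f_\lambda^+\min\{d\mu_g,d\mu_{g_*}\}&\text{on }M_\ell .\end{cases}
\end{equation}

To measure the effect of the cut-off, we use $\Gamma(w)=2\int_{-\infty}^w(\e^{2s}-\sigma)^+ds$. This function is nonnegative, and it vanishes exactly if $\e^{2w}\le\sigma$. We put
\[F_j^\pm=\av{(1_{J_j}P^++\lambda)\Gamma(w)}(\xi_j\pm R),\qquad\Theta_j=\sum_{i=1}^j(F_i^+-F_i^-),\qquad\Theta_0=0 .\]
Finally, we put $b_0=(v-U)(0)$. For each parameter, $\Pi$ denotes the nearest point projection onto its range; for $h$ it denotes the radial retraction.

\begin{lemma}\label{schauder}
There are a function $u$ and parameters which satisfy \eqref{mod} and
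\begin{gather}
h=\Pi(v-U-b_0),\qquad\zeta=\Pi\bigl(\zeta+(\beta_1,-\beta_2)\bigr),\qquad a_0=\Pi(a_0+b_0),\label{fp1}\\
a_j=\Pi(a_j+\log m_j)\quad(1\le j\le k),\qquad\vartheta=\Pi(\vartheta+\Theta).\label{fp2}
\end{gather}
\end{lemma}

\begin{proof}
Given $u\in C(M)$ and parameters, write $d\nu=F\,d\mu_{\bar g}$. For fixed $\lambda$, the function $F$ stays in a bounded subset of $L^\infty$, and it depends continuously on the data in $L^2$. The contributions of $D$ and $Q_1$ give
\[\nu(M)\ge4\pi-2\pi|\gamma|+c\eps_1\ge2\pi\chi(M)+c\eps_1/2 .\]
Hence the equation $-\Delta_{\bar g}\hat u+K_{\bar g}+f_\lambda^-\e^{2\hat u}=F$ has a unique solution. It is the minimiser of a strictly convex functional which is coercive on $H^1(M)$, uniformly in the data. By the Moser--Trudinger inequality and elliptic estimates, $\hat u$ is bounded in $W^{2,q}$ for all $q<\infty$. By uniqueness it depends continuously on the data.

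We map $u$ to $\hat u$, and we map the parameters to the right-hand sides of \eqref{fp1} and \eqref{fp2}, computed with $\hat u$. This is a continuous self-map of a closed convex set, and its image is relatively compact. Schauder's theorem gives a fixed point.
\end{proof}

We fix such a solution. We shall show that it satisfies $K_g=f_\lambda$.

\subsection{Uniform Estimates}
We put $\Xi(t)=\sup_{-T<s<0}\e^{-|t-s|/2}\|\Delta w(s,\cdot)\|_{L^\infty}$.

\begin{lemma}\label{bounds}
We have $w\le C$ and $|\tilde w|\le C$ for $-T\le t\le0$, and the oscillation of $u$ on $M\setminus\{r<1\}$ is at most $C$. Moreover,
\begin{align}
|\tilde w|+|\nabla\tilde w|&\le C\bigl(\Xi(t)+\e^t+\e^{-t-T}\bigr)&&\text{for }-T+1\le t\le-1,\label{osc}\\
|\nabla_X(v-U)|&\le C\bigl(\Xi(-T)+\e^{-T}\bigr)&&\text{on }D.\label{osccap}
\end{align}
\end{lemma}

\begin{proof}
Extend $w$ from $\{r\le1\}$ to $M\setminus\{p\}$ as the sum of $u$ and a fixed smooth function. Extend $|dz|^2/(r^2+\lambda)$ to a conformal metric $\hat g$ on $M$ whose geometry is bounded uniformly in $\lambda$. Let $\phi(X)$ be a cut-off function equal to $1$ for $|X|\le1$ and to $0$ for $|X|\ge2$, and put
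\[\hat w=w-\phi\,(U-\log\delta+2\log|X|).\]
By Lemma~\ref{cap} and \eqref{mod}, $\hat w$ is harmonic in $D$, it differs from $w$ by at most $C$ outside $D$, and $-\Delta_{\hat g}\hat w\le C$ on $M$. By \eqref{Pl} and Lemma~\ref{Ahl}, $\hat w\le C$ on a strip of fixed width about $\theta=\pi/2$, for $-T+C\le t\le-1$. Every point of $M$ has bounded $\hat g$-distance from this strip. The weak Harnack inequality for $\max\hat w-\hat w$ therefore gives $\max\hat w\le C$. In particular, $|\Delta w|\le C$ for $-T<t<0$.

The measure $d\varsigma=-\Delta_{\bar g}u\,d\mu_{\bar g}$ has total mass zero and bounded density outside $\{r<\frac12\}$, and $\int d_p\,d|\varsigma|\le C$. If $G$ is the Green function of $\bar g$, then up to a constant $u(x)=\int(G(x,y)-G(x,p))\,d\varsigma(y)$. This bounds the oscillation of $u$ outside $\{r<1\}$.

In $\{r<1\}$ we write $v=U+v_1+v_2$. Here $v_1$ is the logarithmic potential of the restriction of $K_g\,d\mu_g$ to $\{-T<t<0\}$, and $v_2$ is harmonic. Then
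\[\tilde v_1(t,\theta)=\frac1{2\pi}\int_{-T}^0\int_0^{2\pi}\log\bigl|1-\e^{-|t-s|+i(\theta-\theta')}\bigr|\,\Delta w(s,\theta')\,d\theta'ds .\]
So $|\tilde v_1|+|\nabla\tilde v_1|\le C\Xi(t)$, and in the same way $|\nabla_Xv_1|\le C\Xi(-T)$ on $D$. The function $\tilde U$ is bounded and harmonic outside $D$, so it decays like $\e^{-t-T}$. Finally, $v_2$ has bounded oscillation on $\{r=1\}$, and hence in $\{r<1\}$. The remaining claims follow.
\end{proof}

\begin{lemma}\label{slope}
For $-T\le t\le0$ we have
\begin{equation}\label{sl}
|W'|\le C\e^W+|\gamma|,\qquad\e^w\le\frac C{1+\dist(t,\{\xi_0,\dots,\xi_{k+1}\})}.
\end{equation}
If $\chi(M)<2$, then $W(0)\ge-C$. The constant $\eps_1$ can be fixed so that
\begin{equation}\label{box}
\Psi=m_j\e^{2w}\quad\text{and}\quad w\ge-C\qquad\text{on }Q_j,\quad1\le j\le k .
\end{equation}
\end{lemma}

\begin{proof}
The second estimate in \eqref{sl} follows from Lemma~\ref{decay}, because \eqref{sub} holds outside the sets $Q_j$ for $-T+C\le t\le0$.

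The total curvature of $\{r<\e^t\}$ is $2\pi(2-W'(t))$. So Lemma~\ref{cap}, Lemma~\ref{bounds} and the Gauss--Bonnet Theorem give
\begin{equation}\label{ends}
W'(-T)=\gamma,\qquad W'(0)=2-\chi(M)+O(\e^{2W(0)}).
\end{equation}
Since $\nu\ge0$, there is a constant $C_1$ with $W''\le C_1^2\e^{2W}$ and $W'(0)\ge-C_1\e^{W(0)}$. The function $W'^2-C_1^2\e^{2W}$ is nonincreasing where $W'>0$ and nondecreasing where $W'<0$. In the first case we follow it to the left, until $W'=0$ or $t=-T$. In the second case we follow it to the right, until $W'=0$ or $t=0$. In both cases it is at most $\gamma^2$. This proves the first estimate in \eqref{sl}. With \eqref{ends} it gives $W(0)\ge-C$ if $\chi(M)<2$.

In particular, the oscillation of $w$ on $Q_j$ is bounded independently of $\eps_1$. We fix $\eps_1$ so small that $m_j\e^{2w}\ge\eps_1a_j$ on $Q_j$. Integrating \eqref{mod} over $\{|t-\xi_j|<R\}$ and using \eqref{sl}, we get $c\le\nu(Q_j)\le C\e^{W(\xi_j)}+C|\gamma|$. This proves \eqref{box}.
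\end{proof}

It follows that $m_j\le C$ and that $|W''|\le C\e^{2W}$ on $[-T,0]$.

\begin{lemma}\label{twoends}
We have $g\le g_*$ on $M_\ell$, and $\e^w\le C/\ell$ for $-T\le t\le-T+\ell/2$. Hence $K_g=f_\lambda$ in both regions. Moreover, $\e^{W(-T)}\le C/\ell_0$.
\end{lemma}

\begin{proof}
Write $g_*=\e^{2u_*}\bar g$. By \eqref{sl}, $u<u_*$ on $\partial M_\ell$. By \eqref{adm} and \eqref{Tk}, $K_{g_*}\ge f_\lambda$ on $M_\ell$. Where $u>u_*$, we thus have $-\Delta_{\bar g}(u-u_*)\le f_\lambda^-(\e^{2u_*}-\e^{2u})\le0$. So $u\le u_*$ on $M_\ell$.

Let $y=\e^{W(-T)}$. By \eqref{Pl}, \eqref{osc} and \eqref{sl}, there is a constant $C_2$ such that
\[W''\ge-\av{P_\lambda\e^{2w}}>0\qquad\text{on }[-T+C_2,-T+\ell_0/2].\]
On $[-T,-T+C_2]$ we have $W''\ge-C\min\{y^2,\ell^{-3/2}\}$. Therefore $W'\ge-|\gamma|-C\min\{y^2,\ell^{-3/2}\}$ on $[-T,-T+\ell_0/2]$. Put
\[s=\min\bigl\{\ell_0/2,\max\{y^{-2},\ell^{3/2}\}\bigr\}\ge\ell/2 .\]
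By \eqref{gam} and \eqref{sl}, $\e^W\le C\e^{W(-T+s)}\le C/s$ on $[-T,-T+s]$. In particular $y\le C/s\le C/\ell$. If $s\ge y^{-2}$, then $y\le Cy^2$, which is impossible for large $\ell$. So $s=\ell_0/2$.
\end{proof}

\subsection{The Necks}
The next lemma shows that a neck of length $\ell_j$ has a tension of order $\ell_j^{-2}$.

\begin{lemma}\label{neck}
For $0\le j\le k$ we have $\e^W\ge c/\ell_j$ on $[\xi_j,\xi_{j+1}]$. There is a point $t_j$ of this interval, at distance at least $c\ell_j$ from its endpoints, such that
\begin{equation}\label{tension}
c\ell_j^{-2}\le-\av{w_t^2-w_\theta^2+P\e^{2w}}(t_j)\le C\ell_j^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ be the minimum of $\e^W$ on the interval, and let it be attained at $t'$. By \eqref{sl}, $y\le C/\ell_j$. By Lemma~\ref{slope}, $t'$ is an interior point, or $t'=-T$, or $t'=0$ and $\chi(M)=2$. In each case \eqref{gam} and \eqref{ends} give $W'(t')=o(1/\ell_j)$. Starting from $t'$, and for as long as $\e^W\le2y$, we thus have
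\[|W'(t)|\le o(1/\ell_j)+Cy^2|t-t'| .\]
So $\e^W\le2y$ on the part of the interval where $|t-t'|\le c/y$. Since $k\ge1$, \eqref{box} gives $W\ge-C$ at one of the endpoints. Hence $c/y\le\ell_j$, which is the first claim.

For a small constant $c'>0$, choose $t_j$ with $|t_j-t'|\le c'\ell_j$ and at distance at least $c'\ell_j$ from the endpoints. If $c'$ is small enough, then $W'(t_j)^2\le\eta y^2/2$. By \eqref{osc} and \eqref{sl}, $|\tilde w|+|\nabla\tilde w|\le C\ell_j^{-2}$ at $t_j$. So the mean in \eqref{tension} equals $W'^2-\eta\e^{2W}+O(\ell_j^{-4})$, and \eqref{tension} follows.
\end{proof}

\subsection{Removal of the Modifications}

\begin{lemma}\label{captrue}
The constant $S$ can be fixed so that $K_g=f_\lambda$ on $D$. Moreover, $\lambda\vol_g=4\pi+o(1)$.
\end{lemma}

\begin{proof}
By \eqref{osccap} and Lemma~\ref{twoends}, $\|v-U-b_0\|_{C^1(D)}\le C\ell^{-2}$. So \eqref{fp1} gives $v=U+h+b_0$ on $D$. By Lemma~\ref{cap},
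\[\delta^{-1}(\beta_1,-\beta_2)=-\frac{2c_0}{V_0(\zeta)}(\varkappa\zeta_1,\zeta_2)+o(1).\]
This vector points strictly inwards for $|\zeta|=\frac14$. So \eqref{fp1} gives $\beta=0$, and then $\zeta=o(1)$.

Lemma~\ref{cap} also gives $W(-T)=\log\delta+b_0+O(1)$, while $W(-T)=-\log\ell_0+O(1)$ by Lemmas~\ref{twoends} and~\ref{neck}. Hence $|a_0+b_0|\le C$. We fix $S$ larger than this constant. Then \eqref{fp1} gives $b_0=0$, and therefore $-\Delta_Xv=V_\lambda\e^{2h+2U}=V_\lambda\e^{2v}$ on $D$.

Finally, $\lambda\mu_g(D)=\int_D\e^{2v}dX=4\pi+o(1)$ by Lemma~\ref{cap}, and
\[\lambda\mu_g(M\setminus D)=4\int_{\{-T<t<0\}}\e^{2w-2(t+T)}\,dt\,d\theta+O(\lambda)=O(\ell^{-2}).\qedhere\]
\end{proof}

Using \eqref{sl}, we fix $R'>R$ such that $\e^{2w}<\sigma$ wherever $\dist(t,\{\xi_0,\dots,\xi_{k+1}\})\ge R'$.

\begin{lemma}\label{pulses}
For large $\ell$ and $1\le j\le k$, we have $m_j=1$, and
\begin{enumerate}
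\item[(i)] $\max_{Q_j}\e^{2w}>\sigma$, while $\e^{2w}<\sigma$ on the closure of $[\xi_j-R,\xi_j+R]\times(S^1\setminus J_j)$;
\item[(ii)] $\pm w_t<0$ for $R\le\pm(t-\xi_j)\le R'$;
\item[(iii)] $F_j^+=0$ or $F_j^-=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m_j<1$, then $a_j=\sigma$ by \eqref{fp2}, and so $\Psi\le\min\{\e^{2w},\sigma\}$ on $Q_j$. Then \eqref{sub} holds for $|t-\xi_j|\le\ell/2$, and Lemma~\ref{decay} contradicts \eqref{box}. Thus $1\le m_j\le C$.

Suppose that the lemma fails along a sequence of solutions and indices $j$ with $\ell\to\infty$. Along a subsequence, $J_j$ is fixed, $m_j\to m\ge1$, and $w(\xi_j+\cdot,\cdot)$ converges in $C^1_{loc}$ to a solution of \eqref{limit}. By \eqref{osc} and \eqref{sl}, the limit satisfies $W\to-\infty$, $W'\to0$ and $\tilde w\to0$ as $|t|\to\infty$. Hence $W''=(\eta+o(1))\e^{2W}$. Integrating twice, we get $W'^2=(\eta+o(1))\e^{2W}$ and $\e^{-W}=(\sqrt\eta+o(1))|t|$. So the limit is a pulse.

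If $m_j>1$ along a subsequence, then $a_j=a_*$ by \eqref{fp2}, contrary to Proposition~\ref{apriori}(ii). So $m_j=1$ eventually. Properties (i)--(iii) now follow, for late terms of the sequence, from the strict inequalities in Lemma~\ref{sym} and Proposition~\ref{apriori}(i). This is a contradiction.
\end{proof}

\begin{lemma}\label{balance}
For large $\ell$ we have $F_j^\pm=0$ for all $j$, and $K_g=f_\lambda$ on $M$.
\end{lemma}

\begin{proof}
Let $Q$ be the union of the sets $Q_j$, and put
\[H(t)=\av{w_t^2-w_\theta^2+P\e^{2w}-(1-1_Q)P^+\Gamma(w)}.\]
By Lemmas~\ref{twoends} and~\ref{pulses}, $w$ solves
\[-\Delta w=P_\lambda\e^{2w}-(1-1_Q)P_\lambda^+(\e^{2w}-\sigma)^+\qquad\text{for }-T<t<0 .\]
On $[t_0,t_k]$ the gradient of $w$ is bounded. So $|H'|\le C\sup_\theta|P_\lambda-P|$ there, except at the points $\xi_j\pm R$, where $H$ jumps by $\mp F_j^\pm+O(\lambda)$. By \eqref{Pl} and \eqref{Tk}, all errors together are $O(\e^{-c\ell})$, uniformly in $k$. Therefore
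\begin{equation}\label{Theta}
\Theta_j=H(t_0)-H(t_j)+O(\e^{-c\ell})\qquad\text{for }0\le j\le k .
\end{equation}
Note that $H(t_j)$ is the mean in \eqref{tension}.

By \eqref{fp2}, $\Theta_j=\max_i\Theta_i$ whenever $\vartheta_j>0$. By \eqref{Tk}, there is $j$ with $\ell_j\ge\ell^2$, and then $\vartheta_j>0$. If $\vartheta_i=0$ for some $i$, then $\ell_i=\ell$, and \eqref{tension} and \eqref{Theta} give
\[\Theta_i-\Theta_j\ge c\ell^{-2}-C\ell^{-4}-C\e^{-c\ell}>0,\]
a contradiction. So all $\vartheta_i$ are positive, and all $\Theta_i$ are equal. This means that $F_j^+=F_j^-$ for all $j$. By Lemma~\ref{pulses}(iii), both vanish.

Hence $\e^{2w}\le\sigma$ on the circles $\{t=\xi_j\pm R\}$. By Lemma~\ref{pulses}(i) and (ii), the choice of $R'$, and Lemma~\ref{twoends}, we obtain
\begin{equation}\label{inactive}
\e^{2w}\le\sigma\qquad\text{on }([-T,0]\times S^1)\setminus Q .
\end{equation}
So $w$ solves \eqref{cyl}. With Lemmas~\ref{twoends} and~\ref{captrue}, this gives $K_g=f_\lambda$ on $M$.
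\end{proof}

\subsection{Completion of the Proofs}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\ell$ so large that the preceding lemmas hold and $|\lambda\vol_g-4\pi|<\eps$. For small $c$, the condition $1\le k\le c\log(1/\lambda)$ implies \eqref{Tk}. So each choice of $k$ and of $J_1,\dots,J_k$ yields a metric with $K_g=f_\lambda$, which is smooth by elliptic regularity. By \eqref{box}, each $Q_j$ carries positive curvature at least $c$. By \eqref{sl}, the total absolute curvature of each region $\{\xi_j<t<\xi_{j+1}\}$ is at most $C$, and the same is true of $D$ and of $M\setminus\{r<1\}$. This proves \eqref{concl}.

By \eqref{inactive} and Lemma~\ref{pulses}(i), the set $\{\e^{2w}>\sigma,\ -T\le t\le0\}$ is contained in $Q$ and meets every $Q_j$. The $Q_j$ have length $2R$ and are more than $2R$ apart. So the metric determines $k$. If $\varkappa\le\varkappa_0$ and the $J_j$ are half circles, then by Lemma~\ref{pulses}(i) it also determines $(J_1,\dots,J_k)$. This gives $2^k$ distinct metrics for each $k$.
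\end{proof}

To justify Remark~\ref{rem}(i), take $k=\lfloor T/\ell^2\rfloor-1$. Then $\ell_j\le2\ell^2$ for some $j$. Since all $\Theta_j$ vanish, \eqref{tension} and \eqref{Theta} give $\ell_j\le C\ell^2$ for all $j$. By Lemmas~\ref{bounds} and~\ref{neck}, $g$ is comparable to $d_p^{-4}\bar g$ on $M\setminus D$, uniformly in $\lambda$. Elliptic estimates now allow us to pass to the limit.

\begin{proof}[Proof of Theorem~\ref{volume}]
We may assume that $f(p)=0$. In Lemma~\ref{schauder} we include $\lambda\in[2\pi/A,8\pi/A]$ among the parameters, with the condition $\lambda=\Pi(\lambda+\vol_g-A)$. If $1\le k\le c\log A$, then \eqref{Tk} holds on this whole range, so all the lemmas apply to the fixed point. As $|\lambda\vol_g-4\pi|<1$, we have $\vol_g>A$ if $\lambda=2\pi/A$, and $\vol_g<A$ if $\lambda=8\pi/A$. Hence $\lambda$ is an interior point, and $\vol_g=A$. The values of $T$ which occur differ by at most $\log2$, so the metric determines $k$ and the half circles as before.
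\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Outside the chart, which may be taken arbitrarily small, we have used only that $f_\lambda$ is bounded and that $f_\lambda\le K_{g_*}$. So Theorem~\ref{main} remains true, with uniform constants, if $f_\lambda$ is replaced by any smooth $K$ such that $-1\le K\le f_\lambda$ on $M$ and $K=f_\lambda$ on a fixed neighbourhood of $p$.

Choose disjoint discs $D_n\subset S^2$, $n\ge1$, with centres $p_n$. Choose $f_n\in C_c^\infty(D_n)$ with $\|f_n\|_{C^n}\le2^{-n}$, such that $p_n$ is a nondegenerate saddle with $f_n(p_n)=0>\Delta f_n(p_n)$. Choose $\phi_n\in C_c^\infty(D_n)$ with $0\le\phi_n\le1$ and $\phi_n=1$ near $p_n$. By Proposition~\ref{prop}, $p_n$ is admissible for $\hat f_n=f_n+1-\phi_n$.

Choose $\lambda_n>0$ so small that $\|\lambda_n\phi_n\|_{C^n}\le2^{-n}$, and that the preceding statement for $\hat f_n+\lambda_n$ provides total absolute curvature at least $n$. The function $K=\sum_n(f_n+\lambda_n\phi_n)$ is smooth. For each $n$ it satisfies $-1\le K\le\hat f_n+\lambda_n$, with equality on the right near $p_n$. So it has the required property.
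\end{proof}

\section{Appendix}

In this section we construct the spherical cap. Recall that $D=\{|X|\le\frac12\}$ and $V_0=1+\varkappa X_1^2-X_2^2$. For $\zeta\in\R^2$ and $\delta>0$, we put $y=(X-\zeta)/\delta$ and $\omega=2y/(1+|y|^2)$.

\begin{lemma}\label{cap}
Let $|\zeta|\le\frac14$, and let $\delta+\|V-V_0\|_{C^1(D)}$ be small. There are $U\in C^1(\R^2)$, $\beta\in\R^2$ and $\gamma\in\R$, depending continuously on $(V,\zeta,\delta)$, such that
\[-\Delta U=1_DV\e^{\beta\cdot\omega+2U}\quad\text{in }\R^2,\qquad-\int_{\R^2}\Delta U\,dX=4\pi-2\pi\gamma,\]
and
\[\bigl|U+(2-\gamma)\log|X|-\log\delta\bigr|\le C\qquad\text{for }|X|\ge\tfrac12 .\]
Moreover, there is an absolute constant $c_0>0$ such that, as $\delta+\|V-V_0\|_{C^1}\to0$ and uniformly in $\zeta$,
\[\gamma=o(\delta),\qquad\beta=-c_0\delta\,\nabla\log V_0(\zeta)+o(\delta),\qquad\int_D\e^{2U}dX=\frac{4\pi}{V_0(\zeta)}+o(1).\]
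\end{lemma}

\begin{proof}
We regard $y$ as a stereographic coordinate on $S^2$. The kernel of $\Delta_{S^2}+2$ is then spanned by $\omega_1$, $\omega_2$ and $\omega_3=(|y|^2-1)/(|y|^2+1)$.We look for $U$ in the form
\begin{equation}\label{ansatz}
U=\log\frac{2\delta}{\delta^2+|X-\zeta|^2}-\frac12\log V(\zeta)+\frac\gamma2\log(1+|y|^2)+\phi(y),
\end{equation}
where $\phi\in W^{2,4/3}(S^2)\subset C(S^2)$ is orthogonal to this kernel. With $q=1_DV/V(\zeta)$, the equation becomes
\[-\Delta_{S^2}\phi+1-\frac\gamma2-q\,(1+|y|^2)^\gamma\,\e^{\beta\cdot\omega+2\phi}=0 .\]
Near $(1,0,0,0)$, the left-hand side is a smooth function of $(q,\phi,\beta,\gamma)\in L^{3/2}\times W^{2,4/3}\times\R^2\times\R$ with values in $L^{4/3}$. Its derivative with respect to $(\phi,\beta,\gamma)$ at this point is
\[\mathcal L(\phi,\beta,\gamma)=-(\Delta_{S^2}+2)\phi-\beta\cdot\omega-\gamma\bigl(\tfrac12+\log(1+|y|^2)\bigr).\]
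This is an isomorphism, because $\int_{S^2}\omega_3\log(1+|y|^2)>0$.

We have $|q-1|\le C\delta|y|$, and $|y|\in L^{3/2}(S^2)$. By dominated convergence,
\[q-1=\delta\,y\cdot\nabla\log V_0(\zeta)+o(\delta)\qquad\text{in }L^{3/2}(S^2).\]
The implicit function theorem gives a solution $(\phi,\beta,\gamma)$ of size $O(\delta)$, which depends continuously on the data and satisfies $\mathcal L(\phi,\beta,\gamma)=q-1+O(\delta^2)$. Testing with $\omega_3$ gives $\gamma=o(\delta)$, since $y\,\omega_3$ is odd. Testing with $\omega_1$ and $\omega_2$ gives the formula for $\beta$. The remaining statements follow from \eqref{ansatz} and elliptic regularity.
\end{proof}

\end{document}
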